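\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\Frss}{{\mathrm{Fr\text{-}ss}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\intal}{{\mathrm{intal}}}
\newcommand{\inte}{{\mathrm{int}}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qcl}{\mathbb{Q}^{\mathrm{cl}}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
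\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\scrO}{\mathscr{O}}

\begin{document}
\title{A short proof of purity for big Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saha's theorem that the decomposition of a big
Galois representation into special representations persists at its pure
specializations. For a pure Weil-Deligne representation, the kernel and the
cokernel of each power of the monodromy have disjoint weights. Their
difference in the Grothendieck group depends only on the trace, so the
cokernel is the smallest one that the trace allows. The theorem follows
because specialization cannot increase the rank of a matrix. The same
observation gives the rigidity statement for pseudorepresentations.
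\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $p\neq\ell$ be primes and let $K$ be a finite extension of $\bbQ_\ell$.
Grothendieck's monodromy theorem \cite[Appendix]{ST} attaches a Weil-Deligne
representation $(r,N)$ to a continuous $p$-adic representation of the Galois
group of $K$. In a $p$-adic family, such as a Hida family, the trace of $r$
commutes with specialization, but the Jordan blocks of $N$ can break up at
special points. Saha \cite{Saha} proved that this does not happen at a pure
point, that is, a point satisfying the conclusion of the weight-monodromy
conjecture. Many points of automorphic origin are known to be pure (see
\cite{TY} for instance). His theorem therefore applies to local Euler factors,
local automorphic types and the local Langlands correspondence in families
\cite[\S 6, \S 7]{Saha}, and also to conductors \cite{SahaCond}. This article
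gives a simpler proof of the theorem in its full generality.

\subsection{Purity and cancellation}
For a Weil-Deligne representation $D$, the $k$-th power of the monodromy is an
equivariant map $N^k:D(k)\to D$, where $D(k)$ is the Tate twist. So
\[
[\operatorname{coker}N^k]-[\ker N^k]=[D]-[D(k)]
\]
in the Grothendieck group, and the right side does not involve $N$. If $D$ is
pure of weight $w$, the cokernel has weights greater than $w-k$ and the kernel
has weights less than $w-k$. Thus nothing cancels on the left side. On the
other hand, a drop in the rank of $N^k$ at a point of a family adds the same
constituents to the kernel and to the cokernel. So the rank cannot drop at a
pure point, and the cokernels there have the expected constituents. These
determine the Frobenius-semisimplification.

The proof of \cite[Theorem 4.1]{Saha}, which is the only earlier proof known
to us, proceeds one indecomposable summand at a time. It finds a longest
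summand from the extreme weights, splits it off, bounds the monodromy of the
complement by a rank count, and repeats. A second induction treats
non-closed points, and a third, in \cite[\S 5]{Saha}, treats
pseudorepresentations. We keep Saha's two inputs, namely equality of traces
and semicontinuity of rank. The three inductions are all replaced by the
identity above, through proposition \ref{Prop: comparison}.

Some consequences of that proposition are well known. Taylor and Yoshida
\cite[Lemma 1.4]{TY} showed that a semisimple representation of the Weil group
has at most one pure monodromy operator up to isomorphism. The maximality of
the ranks of its powers also follows from the facts that pure representations
are generic and that a generic monodromy operator has an open orbit (see
\cite[\S 3]{ACampo}, \cite[\S 6]{AHTW}). We use none of these results. The
cancellation idea has a classical model. For $k=1$ and on inertia invariants,
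it is the fact that the $L$-factor of a tempered representation can be read
off from its $\gamma$-factor, as in Shahidi's definition of $L$-factors
\cite[\S 7]{Shahidi}. For the interpolation of $\gamma$-factors in families,
see Helm and Moss \cite{HM}. What we add is that this idea, applied to all
powers of $N$, proves the whole of Saha's theorem.

\subsection{Statement of purity for big Galois representations}
We state the central assertion here and the complete result in theorem
\ref{Thm: big}. Let $\calR$ be a domain containing $\bbZ_p$, not necessarily
local or Noetherian. A \emph{big Galois representation} is a monodromic
representation $\rho:W_K\to\GL_n(\calR)$ (see definition
\ref{Defn: monodromic}). Write $\calV$ for its extension of scalars to
$\overline Q(\calR)$, and $V_f$ for its specialization along a homomorphism
$f$ from $\calR$ to a field. As recalled in \S\ref{Sec: big}, we can write
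\[
\WD(\calV)^\Frss\simeq\bigoplus_{i=1}^m\Sp_{t_i}(\chi_i\otimes\rho_i)
\]
with unramified characters $\chi_i:W_K\to(\calR^\intal)^\times$ and
irreducible representations $\rho_i$ of finite image.

\begin{theorem}[Saha]
If $\lambda:\calR\to\Qpbar$ is a $\bbZ_p$-algebra homomorphism and $V_\lambda$
is pure, then $\lambda$ preserves the rank of every power of the monodromy,
and
\[
\WD(V_\lambda)^\Frss\simeq
\bigoplus_{i=1}^m\Sp_{t_i}\bigl(\lambda^\intal\circ(\chi_i\otimes\rho_i)\bigr).
\]
\end{theorem}

\subsection{Organization}
In \S\ref{Sec: local} we recall the definitions needed to state the theorem.
Section \ref{Sec: kernels} contains the cancellation argument. We deduce
theorem \ref{Thm: big} from it in \S\ref{Sec: big}, and treat
pseudorepresentations in \S\ref{Sec: pseudo}.

\subsection{Notations}
Let $W_K\supset I_K$ be the Weil and inertia groups of $K$, let $q$ be the
order of its residue field, and let $\phi\in W_K$ be a geometric Frobenius
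element. Let $\omega$ be the unramified character with $\omega(\phi)=q^{-1}$,
and put $V(a)=V\otimes\omega^a$. The letter $\Omega$ always denotes an
algebraically closed field of characteristic zero.

For a domain $R$, let $Q(R)$ be its fraction field and $\overline Q(R)$ an
algebraic closure of $Q(R)$. The integral closures of $R$ in these fields are
$R^\inte$ and $R^\intal$. We use two facts from algebra.
\begin{itemize}
\item A homomorphism from a ring to an algebraically closed field extends to
any integral extension of the ring \cite[VII, Proposition 3.1]{Lang}. For
$f:R\to\Omega$, we write $f^\intal$ for an arbitrary extension of $f$ to
$R^\intal[1/p]$.
\item Two finite dimensional representations of a group over $\Omega$ with the
same trace have the same composition factors, counted with multiplicity
\cite[XVII, Corollary 3.8]{Lang}.
\end{itemize}

\section{Local Galois representations}\label{Sec: local}

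Everything in this section is standard (see \cite[\S 8]{Deligne},
\cite[\S 4]{Tate}).

\subsection{Weil-Deligne representations}
A \emph{Weil-Deligne representation} over a domain $A\supset\bbQ$ is a pair
$D=(r,N)$, where $r:W_K\to\GL_n(A)$ is a homomorphism with $r(I_K)$ finite and
$N\in M_n(A)$ is nilpotent with $r(\sigma)Nr(\sigma)^{-1}=\omega(\sigma)N$ for
$\sigma\in W_K$. We put $\tr D=\tr r$ and $N_D=N$. Over $\Omega$, we call $D$
\emph{Frobenius-semisimple} if $r(\phi)$ is semisimple. Replacing $r(\phi)$ by
its semisimple part, and keeping $r|_{I_K}$ and $N$, turns any $D$ over
$\Omega$ into a Frobenius-semisimple representation $D^\Frss$ with the same
trace.

\begin{definition}\label{Defn: monodromic}
Fix a surjection $t_p:I_K\to\bbZ_p$ given by the tame character. A
representation $\rho:W_K\to\GL_n(\calR)$ over a domain $\calR\supset\bbZ_p$ is
\emph{monodromic} if there is a nilpotent $N\in M_n(\calR[1/p])$ with
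$\rho(\tau)=\exp(t_p(\tau)N)$ for all $\tau$ in an open subgroup of $I_K$. We
then let $\WD(\rho)=(r,N)$ be the Weil-Deligne representation over
$\calR[1/p]$ given by
\[
r(\phi^a\tau)=\rho(\phi^a\tau)\exp(-t_p(\tau)N)
\qquad(a\in\bbZ,\ \tau\in I_K).
\]
\end{definition}

This formula shows that $\WD$ commutes with specialization to fields of
characteristic zero.

For $t\geq1$ and a representation $s$ of $W_K$ with $s(I_K)$ finite, put
\[
\Sp_t(s)=s\oplus s(1)\oplus\cdots\oplus s(t-1).
\]
Its monodromy maps the space of $s(a)$ identically onto that of $s(a+1)$ for
$a<t-1$, and kills $s(t-1)$.

\begin{lemma}\label{Lemma: Jordan}
Every Frobenius-semisimple $D=(r,N)$ over $\Omega$ is isomorphic to a sum
$\bigoplus_i\Sp_{t_i}(r_i)$ with the $r_i$ irreducible. Each $r_i$ is of the
form $\chi_i\otimes\rho_i$, where $\chi_i$ is an unramified character and
$\rho_i$ has finite image.
\end{lemma}

\begin{proof}
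The representation $r$ is semisimple, since $r(\phi)$ generates a subgroup of
finite index in $r(W_K)$. So $\ker N^{t-1}+N(\ker N^{t+1})$ has a $W_K$-stable
complement $P_t$ in $\ker N^t$. The usual construction of a Jordan basis gives
$D=\bigoplus_t\bigoplus_{0\leq a<t}N^aP_t\simeq\bigoplus_t\Sp_t(P_t)$, and we
split each $P_t$ into irreducibles. For some $e\geq 1$, the matrix
$r_i(\phi)^e$ centralizes the finite group $r_i(I_K)$, so it is a scalar $c$
by Schur's lemma. Choose $\chi_i$ with $\chi_i(\phi)^e=c$.
\end{proof}

\subsection{Purity, Euler factors and automorphic types}
A \emph{$q$-Weil number of weight $j$} is, in particular, an algebraic number
whose complex conjugates all have absolute value $q^{j/2}$. A Weil-Deligne
representation over $\Qpbar$ is \emph{pure of weight $w$} if, for every $j$,
the eigenvalues of $\phi$ on the $j$-th graded piece of the monodromy
filtration are $q$-Weil numbers of weight $w+j$. The monodromy filtration of
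$\Sp_t(s)$ places $s(a)$ in degree $t-1-2a$. So for $\bigoplus_i\Sp_{t_i}(r_i)$,
purity of weight $w$ says that
\begin{equation}\label{Eqn: weights}
\text{the eigenvalues of $\phi$ on $r_i(a)$ have weight $w+t_i-1-2a$}
\end{equation}
for all $i$ and $a$. A monodromic representation $V$ is called pure if
$\WD(V)^\Frss$ is pure.

The \emph{Euler factor} of a Weil-Deligne representation $D$ over a field is
\[
\Eul(D,X)=\det\bigl(1-X\phi\mid(\ker N_D)^{I_K}\bigr)^{-1}.
\]
It is unchanged by field extension and by Frobenius-semisimplification. For a
monodromic $V$, we put $\Eul(V,X)=\Eul(\WD(V),X)$.

Fix $\iota_p:\Qpbar\simeq\bbC$, and let $\rec$ be the local Langlands
correspondence, taken from Weil-Deligne representations to representations of
general linear groups over $K$. Let $\pi=\rec(\bigoplus_i\Sp_{t_i}(r_i))$ with
the $r_i$ irreducible. Following \cite{Saha}, the \emph{automorphic
representation type} of $\pi$ is the unordered tuple of pairs
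$(\rec(r_i),t_i)$, and its \emph{automorphic type} is the unordered tuple of
pairs $(\dim r_i,t_i)$.

\section{Kernels and cokernels of the monodromy}\label{Sec: kernels}

In this section, Weil-Deligne representations are Frobenius-semisimple and
defined over $\Omega$. For a representation $V$ of $W_K$, let $[V]$ be the sum
of its composition factors in the free abelian group on the isomorphism
classes of irreducible representations.

For $k\geq0$, let $Z_k(D)$ and $C_k(D)$ be the kernel and the cokernel of the
$W_K$-equivariant map $N_D^k:D(k)\to D$. Then
\begin{equation}\label{Eqn: index}
[C_k(D)]-[Z_k(D)]=[D]-[D(k)].
\end{equation}
For $\Sp_t(s)$, this map goes from $\bigoplus_{k\leq a<t+k}s(a)$ to
$\bigoplus_{0\leq a<t}s(a)$. It is the identity on the terms common to both
sums and zero on the others. So for $D=\bigoplus_i\Sp_{t_i}(r_i)$,
\begin{equation}\label{Eqn: explicit}
C_k(D)=\bigoplus_i\ \bigoplus_{0\leq a<\min(t_i,k)}r_i(a),
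\qquad
Z_k(D)=\bigoplus_i\ \bigoplus_{\max(t_i,k)\leq a<t_i+k}r_i(a).
\end{equation}

\begin{definition}
We call $D$ \emph{separated} if, for each $k\geq1$, no eigenvalue of $\phi$ on
$C_k(D)$ is an eigenvalue of $\phi$ on $Z_k(D)$.
\end{definition}

\begin{lemma}\label{Lemma: pure}
A pure representation is separated.
\end{lemma}

\begin{proof}
Let $D$ be pure of weight $w$. In equation \eqref{Eqn: explicit}, we have
$2a\leq t_i+k-2$ in $C_k(D)$ and $2a\geq t_i+k$ in $Z_k(D)$. By
\eqref{Eqn: weights}, the weights are at least $w-k+1$ on $C_k(D)$ and at most
$w-k-1$ on $Z_k(D)$.
\end{proof}

\begin{proposition}\label{Prop: comparison}
Suppose that $D$ is separated and $\tr D'=\tr D$. Then
$\rk N_{D'}^k\leq\rk N_D^k$ for all $k\geq 1$. If equality holds for all $k$,
then $D'\simeq D$.
\end{proposition}

\begin{proof}
Since the traces agree, equation \eqref{Eqn: index} gives
\[
[C_k(D')]+[Z_k(D)]=[C_k(D)]+[Z_k(D')].
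\]
A composition factor of $C_k(D)$ does not occur in $Z_k(D)$, so it occurs in
$C_k(D')$ at least as often as in $C_k(D)$. Taking dimensions gives the
inequality, and shows that equality forces $[C_k(D')]=[C_k(D)]$.

These classes determine the representation. Indeed, if
$D=\bigoplus_i\Sp_{t_i}(r_i)$ with the $r_i$ irreducible, then equation
\eqref{Eqn: explicit} gives
\begin{equation}\label{Eqn: recover}
[C_k(D)]-[C_{k-1}(D)]=\sum_{i\,:\,t_i\geq k}[r_i(k-1)].
\end{equation}
From this we read off the multiset of the $r_i$ with $t_i\geq k$ for every
$k$, and hence the multiset of those with $t_i=k$. The same holds for $D'$.
\end{proof}

\begin{remark}
Consider $1\oplus\omega$ over $\bbQ_p[x]$, with $x$ times the monodromy of
$\Sp_2(1)$. At a point where $x\neq0$, we have $C_1=1$ and $Z_1=\omega^2$. At
$x=0$, where the monodromy degenerates, both acquire the constituent $\omega$.
This is the behaviour that separatedness excludes.
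\end{remark}

\section{Purity for big Galois representations}\label{Sec: big}

Let $\calR\supset\bbZ_p$ be a domain with fraction field $\calL$. Let
$\rho:W_K\to\GL_n(\calR)$ be monodromic, with $\WD(\rho)=(r,N)$, and let
$\calV$ be its extension of scalars to $\overline{\calL}$. Put
$A=\calR^\intal[1/p]$. This ring contains the algebraic closure $\Qcl$ of
$\bbQ$ in $\overline{\calL}$. Using lemma \ref{Lemma: Jordan}, fix any
decomposition
\begin{equation}\label{Eqn: generic}
\WD(\calV)^\Frss\simeq\bigoplus_{i=1}^m\Sp_{t_i}(r_i),
\qquad r_i=\chi_i\otimes\rho_i,
\end{equation}
with $\chi_i$ unramified and $\rho_i$ irreducible of finite image. As a
representation of a finite group, $\rho_i$ may be taken to have entries in
$\Qcl$, and we do so. Up to a root of unity, $\chi_i(\phi)$ is an eigenvalue of
$r(\phi)\in\GL_n(\calR)$, so it is a unit of $\calR^\intal$. Thus $r_i$ is
defined over $A$.

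A homomorphism $f:A\to\Omega$ restricts to an embedding of the field $\Qcl$.
So $f\circ\rho_i$ has the same kernel as $\rho_i$, and $f\circ r_i$ is
irreducible, with $\phi$ acting semisimply. (Any other model of $\rho_i$ over
$A$ has the same character, and so gives isomorphic specializations.)

\begin{theorem}[{Purity for big Galois representations,
\cite[Theorem 4.1]{Saha}}]\label{Thm: big}
Let $\lambda:\calR\to\Qpbar$ be a $\bbZ_p$-algebra homomorphism. Assume that
$V_\lambda$ is pure, and put $\pi_\lambda=\rec(\iota_p\WD(V_\lambda)^\Frss)$.
\begin{enumerate}
\item We have
$\WD(V_\lambda)^\Frss\simeq\bigoplus_i\Sp_{t_i}(\lambda^\intal\circ r_i)$.
\item We have $\rk\lambda(N)^k=\rk N^k$ for all $k\geq1$.
\item We have $\Eul(\calV,X)^{-1}\in\calR^\inte[X]$, and $\lambda^\intal$ maps
this polynomial to $\Eul(V_\lambda,X)^{-1}$.
\item The pairs $(\rec(\iota_p\circ\lambda^\intal\circ r_i),t_i)$ form the
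automorphic representation type of $\pi_\lambda$.
\item The pairs $(\dim\rho_i,t_i)$ form the automorphic type of $\pi_\lambda$.
In particular, this type is the same at all pure specializations.
\end{enumerate}
Furthermore, let $\calK$ be a field containing $\bbQ_p$ and let
$\mu:\calR\to\calK$ be a $\bbZ_p$-algebra homomorphism with
$\ker\mu\subset\ker\lambda$. Then
\begin{equation}\label{Eqn: mu}
\WD(V_\mu\otimes_\calK\overline{\calK})^\Frss\simeq
\bigoplus_i\Sp_{t_i}(\mu^\intal\circ r_i).
\end{equation}
\end{theorem}

\begin{proof}
We write $\lambda,\mu$ also for the chosen extensions
$\lambda^\intal,\mu^\intal$ to $A$. For any homomorphism $f:A\to\Omega$,
consider the Frobenius-semisimple representations
\[
D_f=(f\circ r,f(N))^\Frss,\qquad S_f=\bigoplus_i\Sp_{t_i}(f\circ r_i).
\]
They satisfy
\begin{equation}\label{Eqn: inputs}
\tr D_f=\tr S_f,\qquad
\rk N_{D_f}^k=\rk f(N)^k\leq\rk N^k=\rk N_{S_f}^k.
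\end{equation}
Indeed, taking traces in equation \eqref{Eqn: generic} gives an identity of
$A$-valued functions, to which we apply $f$. The inequality holds because a
vanishing minor stays zero under $f$. The last two ranks are both
$\sum_i\max(t_i-k,0)\dim r_i$.

By lemma \ref{Lemma: pure}, $D_\lambda$ is separated. So proposition
\ref{Prop: comparison} gives $\rk N_{S_\lambda}^k\leq\rk N_{D_\lambda}^k$ for
all $k$. By \eqref{Eqn: inputs} these are equalities, and the proposition gives
$D_\lambda\simeq S_\lambda$. This proves parts (1) and (2), for every choice of
the extension of $\lambda$. Parts (4) and (5) follow by definition, since the
$\lambda\circ r_i$ are irreducible.

For part (3), note that $\ker N_{S_f}=\bigoplus_i(f\circ r_i)(t_i-1)$, and that
an irreducible representation with nonzero $I_K$-invariants is an unramified
character. Hence $\Eul(S_f,X)^{-1}=f(P)$ for every $f$, where
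\[
P=\prod_{i\,:\,\rho_i(I_K)=1}\bigl(1-q^{1-t_i}r_i(\phi)X\bigr).
\]
As $q\in\bbZ_p^\times$, we have $P\in\calR^\intal[X]$. Taking for $f$ the
inclusion $A\subset\overline{\calL}$ gives $P=\Eul(\calV,X)^{-1}$, which lies
in $\calL[X]$ because $(r,N)$ is defined over $\calL$. So
$P\in\calR^\inte[X]$. Taking $f=\lambda$ and using part (1) gives
$\lambda(P)=\Eul(V_\lambda,X)^{-1}$.

Finally we prove equation \eqref{Eqn: mu}. The map $\lambda|_\calR$ factors
through $\mu(\calR)[1/p]$, over which $\mu(A)$ is integral. So there is a
homomorphism $\eta:\mu(A)\to\Qpbar$ such that $\eta\circ\mu$ extends
$\lambda|_\calR$. By part (1) for this extension, $S_{\eta\circ\mu}$ is pure,
hence separated. By equation \eqref{Eqn: explicit}, the eigenvalues of $\phi$
on $C_k(S_\mu)$ and $Z_k(S_\mu)$ lie in $\mu(A)$, and $\eta$ carries them to
those on $C_k(S_{\eta\circ\mu})$ and $Z_k(S_{\eta\circ\mu})$ respectively. So
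$S_\mu$ is separated too. Since $\lambda(N)=\eta(\mu(N))$, we have
\[
\rk\lambda(N)^k\leq\rk\mu(N)^k\leq\rk N^k,
\]
with equality throughout by part (2). Now \eqref{Eqn: inputs} and proposition
\ref{Prop: comparison}, with $D=S_\mu$ and $D'=D_\mu$, give
$D_\mu\simeq S_\mu$.
\end{proof}

\begin{remark}\label{Remark: generic}
The proof uses $\rho$ only through $(r,N)$. Thus, when $p$ is invertible in
$\calR$, it applies to any Weil-Deligne representation over $\calR$ with a pure
specialization. Its last paragraph, with $\mu$ the inclusion
$\calR\subset\calL$, shows that $((r,N)\otimes\overline{\calL})^\Frss$ is then
separated.
\end{remark}

\section{Purity for pseudorepresentations}\label{Sec: pseudo}

Let $\scrO\supset\bbZ_p$ be a domain and let $T:W_K\to\scrO$ be a
pseudorepresentation. By a \emph{lift of $T$ with a pure point} we mean the
following data:
\begin{itemize}
\item an injective $\bbZ_p$-algebra homomorphism $\res:\scrO\to\calO$ into a
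domain;
\item a Weil-Deligne representation $(r,N)$ over $\calO[1/p]$ with trace
$\res\circ T$;
\item a $\bbZ_p$-algebra homomorphism $f:\calO\to\Qpbar$ such that
$f\circ(r,N)$ is pure.
\end{itemize}
Let $\res^\intal:\scrO^\intal[1/p]\to\calO^\intal[1/p]$ be any extension of
$\res$. It is injective, because its kernel is a prime ideal lying over zero in
an integral extension of domains. The next result consists of parts (1), (2)
and the uniqueness assertion of \cite[Theorem 5.4]{Saha}.

\begin{theorem}
Suppose that $T$ has a lift with a pure point. Then there are positive integers
$t_i$ and representations $r_i$ of $W_K$ over $\scrO^\intal[1/p]$, irreducible
and Frobenius-semisimple over $\overline Q(\scrO)$, such that $T$ is the trace
of $\bigoplus_i\Sp_{t_i}(r_i)$ and every lift with a pure point satisfies
\begin{align}
((r,N)\otimes\overline Q(\calO))^\Frss
&\simeq\bigoplus_i\Sp_{t_i}(\res^\intal\circ r_i),\label{Eqn: pseudo 1}\\
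(f\circ(r,N))^\Frss
&\simeq\bigoplus_i\Sp_{t_i}(f^\intal\circ\res^\intal\circ r_i).
\label{Eqn: pseudo 2}
\end{align}
The pairs $(t_i,r_i)$ are unique up to order and isomorphism over
$\overline Q(\scrO)$.
\end{theorem}

\begin{proof}
Choose one lift with a pure point, view $\overline Q(\scrO)$ inside
$\overline Q(\calO)$, and decompose the lift as in equation
\eqref{Eqn: generic}, with $\calR=\calO[1/p]$. By Newton's identities, the
characteristic polynomials of $r(\phi)$ and $r(\phi)^{-1}$ have coefficients in
the $\bbQ$-algebra $\scrO[1/p]$. So the $r_i=\chi_i\otimes\rho_i$ are defined
over $\scrO^\intal[1/p]$. The representation $\bigoplus_i\Sp_{t_i}(r_i)$ has
trace $T$, and it is separated by remark \ref{Remark: generic}.

For any lift with a pure point, the two sides of \eqref{Eqn: pseudo 1}
therefore have the same trace and are both separated, the left side by the same
remark. Proposition \ref{Prop: comparison}, applied in both directions, shows
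that they are isomorphic. Theorem \ref{Thm: big}(1) then gives
\eqref{Eqn: pseudo 2}. Uniqueness follows from \eqref{Eqn: pseudo 1} and
\eqref{Eqn: recover}.
\end{proof}

\end{document}
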